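\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Arrangements of homothets: beyond the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture that a family of pairwise intersecting homothets of a $d$-dimensional centrally symmetric convex body, in which no center is interior to another member, has at most $3^d$ members. For every $d\geq5$ we construct such a family of size $\frac{244}{243}\,3^d$. For arbitrary convex bodies, with centroids in place of centers, we lower the upper bound of Nasz\'odi, Pach and Swanepoel from $12^{d+o(d)}$ to $O(10^d d\log d)$, and we raise the lower bound from about $\sqrt{10}^{\,d}$ to $(3+2\sqrt2)^{d-o(d)}$.
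\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with interior points, and suppose first that $K=-K$. The set $v+\lambda K$, where $\lambda>0$, is the \emph{homothet} of $K$ with \emph{center} $v$ and \emph{ratio} $\lambda$. Following Fejes T\'oth \cite{FT65}, a family of homothets is a \emph{Minkowski arrangement} if no member has its center in the interior of another. Let $\kappa(K)$ be the maximum size of a Minkowski arrangement in which any two members meet. In terms of the norm with unit ball $K$, the two requirements read
\[
\max\{\lambda_i,\lambda_j\}\leq\norm{v_i-v_j}_K\leq\lambda_i+\lambda_j\qquad(i\neq j).
\]

The study of $\kappa(K)$ goes back to F\"uredi and Loeb \cite{FL94}, whose work on the Besicovitch covering theorem gives $\kappa(K)\leq5^d$. Nasz\'odi, Pach and Swanepoel \cite{NPS17} proved $\kappa(K)=O(3^dd\log d)$. Polyanskii \cite{P17} improved this to $3^{d+1}$, and Nasz\'odi and Swanepoel \cite{NS18} to $2\cdot3^d$, which is the best bound known. The translates of $[-1,1]^d$ by the vectors of $\{-1,0,1\}^d$ show that $3^d$ is attained. F\"oldv\'ari \cite{F18} showed that translates never give more than $3^d$, with equality only for parallelotopes, and recorded the following conjecture.
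\begin{quote}\itshape
Every $o$-symmetric convex body $K\subset\R^d$ satisfies $\kappa(K)\leq3^d$.
\end{quote}
Our first result is that this is false.

\begin{thm}\label{thm:counter}
For every $d\geq5$ there is an $o$-symmetric convex body $K\subset\R^d$ with
\[
\kappa(K)\geq244\cdot3^{d-5}=\tfrac{244}{243}\,3^d.
\]
\end{thm}

Write $\kappa_d$ for the maximum of $\kappa(K)$ over all $o$-symmetric $K\subset\R^d$. The sequence $\kappa_d/3^d$ is non-decreasing (Lemma~\ref{lem:product}), so Theorem~\ref{thm:counter} and \cite{NS18} give
\[
\frac{244}{243}\leq\lim_{d\to\infty}\frac{\kappa_d}{3^d}\leq2.
\]
In particular, the factor $2$ in \cite{NS18} cannot be replaced by $1+o(1)$. We do not improve the upper bound $2$, and we do not know whether the conjecture holds for $d=2,3,4$.

The main result of \cite{NPS17} concerns bodies that need not be symmetric.

\begin{defn}
Let $K$ be a convex body with $o\in\inter K$. Then $\kappa(K,o)$ is the maximum size of a pairwise intersecting family $\{v_i+\lambda_iK\}$ such that $v_i\notin v_j+\lambda_j\inter K$ whenever $i\neq j$.
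\end{defn}

When $o$ is the centroid of $K$, it is shown in \cite{NPS17} that
\[
\kappa(K,o)\leq3^d\binom{2d}{d}\,O(d\log d)=12^{d+o(d)}.
\]
The bounds of \cite{P17,NS18} apply only to symmetric bodies. We obtain an exponential improvement.

\begin{thm}\label{thm:upper}
If $K\subset\R^d$, $d\geq2$, is a convex body with centroid $o$, then
\[
\kappa(K,o)=O(10^d\,d\log d).
\]
\end{thm}

This follows from a packing estimate, Theorem~\ref{thm:packing} below. With a recently announced entropy inequality \cite{OAI26}, the same proof gives $O(9.13^d)$; see the end of Section~\ref{sec:above}.

In the other direction, products of triangles are used in \cite{NPS17} to obtain $\kappa(K,o)\geq10^{\lfloor d/2\rfloor}$. Simplices do much better.

\begin{thm}\label{thm:simplex}
If $\Delta$ is a $d$-dimensional simplex with centroid $o$, then
\[
\kappa(\Delta,o)\geq(3+2\sqrt2)^{d-o(d)}.
\]
\end{thm}

For centroids, the exponential growth rate thus lies between $5.82$ and $10$. Its exact value remains open.

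Section~\ref{sec:counter} contains the proof of Theorem~\ref{thm:counter} and is independent of the rest. In Section~\ref{sec:packing} we state the packing estimate and deduce Theorem~\ref{thm:upper} from it. The estimate is proved in Section~\ref{sec:above}, and Theorem~\ref{thm:simplex} in Section~\ref{sec:below}.

\section{A counterexample to the $3^d$ conjecture}\label{sec:counter}

\begin{lem}\label{lem:product}
If $K$ is $o$-symmetric, then $\kappa(K\times[-1,1])\geq3\kappa(K)$.
\end{lem}

\begin{proof}
Replace each member $v_i+\lambda_iK$ of an arrangement by the three homothets of $K\times[-1,1]$ with ratio $\lambda_i$ and centers $(v_i,-\lambda_i)$, $(v_i,0)$, $(v_i,\lambda_i)$. Each of them contains $(v_i+\lambda_iK)\times\{0\}$, so any two of the new homothets meet. The distance between two centers is at least $\max\{\lambda_i,\lambda_j\}$, by the first $d$ coordinates if $i\neq j$ and by the last coordinate if $i=j$.
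\end{proof}

It therefore suffices to find $244$ homothets in $\R^5$. The idea is as follows. The extremal arrangement of cubes consists of $81$ vertical columns of three. If the top and bottom facets of the cube are bent slightly near some of their corners, then two very large homothets can meet far from the origin while leaving a gap near it. A column can then hold four homothets: one large one above the gap, one below it, and two small ones centered in it. We create nine such columns at the cost of eight homothets elsewhere.

\subsection*{The body}
Write points of $\R^5$ as $(w,y)$ with $w\in\R^4$ and $y\in\R$. Let $Q=[-1,1]^4$, $\sigma(w)=w_1+w_2+w_3$ and $\eps=1/200$. With $|w|$ the Euclidean norm, put
\[
\psi(w)=|\sigma(w)|-\frac32+\frac{|w|^2}{100},\qquad u(w)=\max\{\psi(w),0\},
\]
\[
K=\{(w,y): w\in Q,\ |y|\leq1-\eps u(w)\}.
\]
The function $\psi$ is even and strictly convex, and $0\leq u<2$ on $Q$. Hence $K$ is an $o$-symmetric convex body, and $\norm{\cdot}_K\geq\norm{\cdot}_\infty$.

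Call $a\in Q$ \emph{flat} if $|\sigma(a)|\leq5/4$, \emph{positive} if $\sigma(a)\geq7/4$, and \emph{negative} if $\sigma(a)\leq-7/4$. Near a flat point $u$ vanishes identically. Near a positive or negative point $a$ we have $u=\psi>0$, and
\begin{equation}\label{eq:grad}
\nabla u(a)\cdot w=\pm\sigma(w)+\frac{a\cdot w}{50},
\end{equation}
where the sign is that of $\sigma(a)$.

We use two kinds of homothets. For $a\in Q$, $r>0$ and $t\in\R$, the \emph{small} homothet $S(a,r,t)=(ra,t)+rK$ satisfies
\begin{equation}\label{eq:small}
(w,y)\in S(a,r,t)\iff \frac wr-a\in Q\ \text{ and }\ |y-t|\leq r\Bigl(1-\eps u\bigl(\tfrac wr-a\bigr)\Bigr).
\end{equation}
The \emph{large} homothets all have the same ratio $\Lambda$, which will be taken sufficiently large. For $a\in Q$, $\tau\in\{1,0,-1\}$ and $h\in\R$, let
\[
T(a,\tau,h)=\bigl(\Lambda a,\ h+\tau\Lambda(1-\eps u(a))\bigr)+\Lambda K.
\]
We call it a \emph{top}, a \emph{middle} or a \emph{bottom} according as $\tau=1$, $0$ or $-1$, and we call it flat, positive or negative if $a$ is. Note that it contains the point $(o,h)$. The next lemma describes its shape near the origin.

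\begin{lem}\label{lem:shape}
Let $a$ be flat, positive or negative, and let $J=\{j:|a_j|=1\}$.
\begin{enumerate}
\item[(i)] If $(w,y)\in\inter T(a,\tau,h)$, then $a_jw_j>0$ for all $j\in J$. If moreover $\tau\neq0$, then
\begin{equation}\label{eq:wall}
\tau(y-h)+\eps\,\nabla u(a)\cdot w>0.
\end{equation}
\item[(ii)] Fix $(w,y)$ with $a_jw_j\geq0$ for all $j\in J$. Suppose that \eqref{eq:wall} holds, or that $a$ is flat and $\tau(y-h)\geq0$. Then $(w,y)\in T(a,\tau,h)$ for all sufficiently large $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a'=a-w/\Lambda$. For $\tau=\pm1$, the point $(w,y)$ lies in $T(a,\tau,h)$ if and only if $a'\in Q$ and
\[
\eps\Lambda\bigl(u(a')-u(a)\bigr)\leq\tau(y-h)\leq\Lambda\bigl(2-\eps u(a)-\eps u(a')\bigr).
\]
For $\tau=0$ the conditions are $a'\in Q$ and $|y-h|\leq\Lambda(1-\eps u(a'))$. At an interior point, $a'\in\inter Q$ and the inequalities are strict.

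By convexity, $\Lambda(u(a')-u(a))\geq-\nabla u(a)\cdot w$, which gives (i). Under the hypothesis of (ii), $a'\in Q$ and the upper bounds hold for large $\Lambda$. Also $\Lambda(u(a')-u(a))$ tends to $-\nabla u(a)\cdot w$, and it is eventually $0$ if $a$ is flat. This gives (ii).
\end{proof}

\subsection*{The arrangement}
Let $I=\{-1,0,1\}$. For $k=0,1,2,3$, let $Z_k$ be the set of vectors in $\{0,1\}^3$ with exactly $k$ ones, and let $Z_{-k}=-Z_k$. The remaining $12$ vectors of $I^3$, which have both a positive and a negative entry, form the set $Z_*$. For $z\in Z_2$ define $z^*$ by
\[
(1,1,0)^*=(1,\tfrac34,0),\qquad(0,1,1)^*=(0,1,\tfrac34),\qquad(1,0,1)^*=(\tfrac34,0,1).
\]
Put $\eta=\frac{17}8\eps$. The family $\FF$ consists of the following homothets, where $z\in\R^3$ and $s\in\R$, so that $(z,s)\in Q$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|c|r}
&\text{homothet}&z\in&s\in&\text{number}\\\hline
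\text{flat}&T((z,s),1,1)&Z_*\cup Z_0\cup Z_1\cup Z_{-1}&I&57\\
&T((z,s),0,1),\ T((z,s),-1,1)&Z_*&I&72\\\hline
\text{positive}&T((z,s),1,1+\eta)&Z_2\cup Z_3&I&12\\
&T((z^*,s),-1,-\eta)&Z_2&I&9\\
&T((z,s),-1,-\eta)&Z_3&\{\pm\frac12\}&2\\\hline
\text{negative}&T((z,s),1,\frac34)&Z_{-2}\cup Z_{-3}&I&12\\
&T((z,s),-1,\frac14)&Z_{-2}\cup Z_{-3}&\{\pm\frac12\}&8\\\hline
\text{small}&S((z,s),1,0),\ S((z,s),1,1)&Z_1\cup Z_2&I&36\\
&S((z,s),9,-8),\ S((z,s),9,1)&Z_{-1}&I&18\\
&S((z,s),1,\frac12)&Z_0\cup Z_3&I&6\\
&S((z,s),9,\frac12)&Z_{-2}\cup Z_{-3}&I&12
\end{array}
\]
The last column adds up to $244$. The nine columns of four are those with $z\in Z_2$. Theorem~\ref{thm:counter} follows from Lemma~\ref{lem:product} and the next two lemmas.

\begin{lem}\label{lem:minkowski}
For sufficiently large $\Lambda$, the family $\FF$ is a Minkowski arrangement.
\end{lem}

\begin{proof}
We check that the distance between any two centers is at least the larger of the two ratios.

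\emph{Two small homothets.} If both have ratio $r$, their centers differ by at least $r$ in some coordinate. If the ratios are $9$ and $1$, then for some $j\leq3$ the $j$th coordinate of the first center is $-9$, while that of the second is non-negative.

\emph{Two large homothets} $T(a,\tau,h)$ and $T(a',\tau',h')$. We are done if $\norm{a-a'}_\infty\geq1$. This holds for any two tops and for any two middles. It also holds for any two bottoms. Indeed, the three vectors $z^*$ are at $\ell_\infty$-distance $1$ from each other, and the only integer vectors at distance less than $1$ from some $z^*$ belong to $Z_1\cup Z_2$, and these are not used for bottoms.

For the same reason, if one of the two is a middle and $\norm{a-a'}_\infty<1$, then $a=a'$ is flat and $h=h'$. The last coordinates of the centers then differ by exactly $\Lambda$. For a top and a bottom, they differ by at least $2\Lambda(1-2\eps)-2>\Lambda$.

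\emph{A small and a large homothet.} As $\Lambda\geq9$, it suffices to show that the center $(w,y)$ of the small one is not interior to the large one. Suppose that it is, and apply Lemma~\ref{lem:shape}(i). Note that $y\leq1$, and that $w_1,w_2,w_3$ are all non-negative or all non-positive.

A flat top would force $y>1$. A large homothet with $z\in Z_*$ would force two of $w_1,w_2,w_3$ to have opposite signs. Both are impossible.

A negative homothet forces two of $w_1,w_2,w_3$ to be negative, so $y=\frac12$. By \eqref{eq:grad}, $|\eps\nabla u(a)\cdot w|\leq28\eps<\frac14$. Since $\tau(y-h)=-\frac14$, this contradicts \eqref{eq:wall}.

A positive homothet forces $w_j>0$ for some $j\leq3$, so the small one has ratio $1$ and $z\in Z_1\cup Z_2\cup Z_3$. If $z\in Z_1\cup Z_2$, then $y\in\{0,1\}$, so $\tau(y-h)\leq-\eta$. On the other hand,
\[
\eps\nabla u(a)\cdot w\leq\bigl(2+\tfrac4{50}\bigr)\eps<\eta,
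\]
which contradicts \eqref{eq:wall}. If $z\in Z_3$, then $\tau(y-h)<-\frac12$ and $\eps\nabla u(a)\cdot w<4\eps$, again contradicting \eqref{eq:wall}.
\end{proof}

\begin{lem}\label{lem:intersect}
For sufficiently large $\Lambda$, any two members of $\FF$ intersect.
\end{lem}

\begin{proof}
\emph{Two small homothets.} By \eqref{eq:small}, every small member contains the segment
\[
A=\{o\}\times[\tfrac14,\tfrac34].
\]

\emph{Two large homothets} $T(a,\tau,h)$ and $T(a',\tau',h')$. They meet if and only if the difference of their centers lies in $2\Lambda K$. Since $m:=\frac12(a-a')\in Q$, this says that the last coordinates of the centers differ by at most $2\Lambda(1-\eps u(m))$. Unless one is a top and the other a bottom, they differ by at most $\Lambda+2$, and we are done. For $\tau=1$ and $\tau'=-1$ the condition becomes
\begin{equation}\label{eq:close}
h-h'\leq\eps\Lambda\bigl(u(a)+u(-a')-2u(m)\bigr).
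\end{equation}
If both are flat, then both sides are $0$.

Otherwise $u(a)+u(-a')>0$. Also $a\neq-a'$: if $a=-a'$, then neither is flat, but every top has $a\in\mathbb Z^4$ and every non-flat bottom has $a'\notin\mathbb Z^4$. By strict convexity,
\[
2\psi(m)<\psi(a)+\psi(-a')\leq u(a)+u(-a').
\]
Thus $2u(m)<u(a)+u(-a')$, and \eqref{eq:close} holds for large $\Lambda$.

\emph{A small and a large homothet.} A negative homothet contains the point $(o,h)\in A$. By Lemma~\ref{lem:shape}(ii), middles and flat bottoms contain $(o,\frac12)\in A$.

A flat top contains $(o,1)$. By \eqref{eq:small}, so does every small member except $S((z,s),1,0)$ with $z\in Z_2$. For these, choose $j\leq3$ such that the top has $a_j\geq0$; this is possible since $a$ is flat. Let $w=\frac34e_j$, where $e_j$ is the $j$th unit vector. Then $(w,1)$ lies in the top by Lemma~\ref{lem:shape}(ii). It also lies in the small homothet, because $w-(z,s)$ belongs to $Q$ and has $\sigma=-\frac54$, hence is flat.

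It remains to consider a positive homothet $T(a,\tau,h)$. It contains $(o,1+\eta)$ or $(o,-\eta)$, and both points lie in every small member with $t=\frac12$. Let $S((z,s),r,t)$ be any other small member, so that $z\in Z_1\cup Z_2\cup Z_{-1}$. Define $q\in\R^4$ as follows:
\begin{itemize}
\item if $z\in Z_1\cup Z_2$, let $q=(\frac34,\frac34,\frac34,0)$;
\item if $z\in Z_{-1}$ and $z_j=-1$, let $q_j=q_4=0$, and let the other two coordinates be $\frac98$.
\end{itemize}
In each case $\sigma(q)=\frac94$, and $q/r-(z,s)$ is a point of $Q$ with $\sigma\in\{\frac14,\frac54\}$, hence flat. By \eqref{eq:small}, the small homothet contains $\{q\}\times[t-r,t+r]$, and so it contains both $(q,0)$ and $(q,1)$.

Finally, $a_jq_j\geq0$ for all $j$, so \eqref{eq:grad} gives $\eps\nabla u(a)\cdot q\geq\frac94\eps>\eta$. By Lemma~\ref{lem:shape}(ii), a positive top contains $(q,1)$ and a positive bottom contains $(q,0)$.
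\end{proof}

\section{Packing numbers of non-symmetric bodies}\label{sec:packing}

Let $o\in\inter K$, and write $L=K\cap-K$. The following quantity was introduced in \cite{NPS17}.

\begin{defn}
For $\lambda>0$, the \emph{packing number} $P(K,\lambda)$ is the maximum size of a set $A\subset\R^d$ such that $A-A\subseteq\frac\lambda2(K-K)$ and $\norm{a-a'}_L\geq1$ for all distinct $a,a'\in A$.
\end{defn}

\begin{thm}[{\cite[Theorem~8]{NPS17}}]\label{thm:NPS}
If $K\subset\R^d$, $d\geq2$, has centroid $o$, then
\[
\kappa(K,o)\leq P\bigl(K,2(1+\tfrac1d)\bigr)\,O(d\log d).
\]
\end{thm}

In \cite{NPS17}, the Rogers--Shephard inequality \cite{RS57} and the Milman--Pajor inequality $\vol L\geq2^{-d}\vol K$ \cite{MP00} are applied one after the other. This gives $P(K,\lambda)\leq(4\lambda+4)^d$. We prove the following stronger estimate.

\begin{thm}\label{thm:packing}
If $K\subset\R^d$ has centroid $o$, then $P(K,\lambda)\leq(4\lambda+2)^d$ for all $\lambda>0$.
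\end{thm}

Since $(10+8/d)^d\leq e^{4/5}10^d$, Theorem~\ref{thm:upper} follows from Theorems~\ref{thm:NPS} and~\ref{thm:packing}.

\section{Bounding $\kappa$ from above}\label{sec:above}

The gain comes from weighting the points of $L$ by the covariogram of $K$. We use the Brunn--Minkowski inequality, Pr\'ekopa's theorem that marginals of log-concave functions are log-concave, and the Pr\'ekopa--Leindler inequality (see \cite{G02}). The last of these states that if non-negative integrable functions satisfy $H(\frac{x+y}2)\geq\sqrt{F(x)G(y)}$ for all $x,y$, then $\int H\geq\sqrt{\int F\int G}$.

Throughout this section $K$ has centroid $o$ and volume $1$. Its \emph{covariogram}
\[
g(x)=\vol\bigl(K\cap(K+x)\bigr)
\]
is the density of the difference $D$ of two independent uniform points of $K$. It is even, $g\leq g(o)=1$, and $\gamma:=g^{1/d}$ is concave on $K-K$. In particular, $g$ is log-concave.

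The first lemma is an estimate of Berwald type; compare \cite{GZ98,BM11}.

\begin{lem}\label{lem:cov}
$\E\log g(D)\geq-d\log2$.
\end{lem}

\begin{proof}
For $0<t<1$ and $x\in K-K$, concavity gives $\gamma(tx)\geq\gamma(x)+(1-t)(1-\gamma(x))$. Raise this to the $d$th power, keep the first two terms of the binomial expansion, and integrate over $K-K$:
\[
t^{-d}\geq\int_{K-K}g(tx)\,dx\geq1+d(1-t)\int_{K-K}\gamma^{d-1}(1-\gamma).
\]
Letting $t\to1$ shows that the last integral is at most $1$. That is, $\E\,\gamma(D)^{-1}\leq2$. Jensen's inequality completes the proof.
\end{proof}

The second lemma is a weighted form of the argument of Milman and Pajor \cite{MP00}. For a random vector $X$ with density $\rho$, write $\Ent(X)=-\int\rho\log\rho$.

\begin{lem}\label{lem:MP}
Let $X,X'$ be independent random points of $K$ with the same bounded density and with mean $o$. Let $\varphi\geq0$ be bounded, log-concave and positive near $o$. Then
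\[
\log\int_L\varphi\geq2\Ent(X)-\Ent(X+X')+\E\log\varphi\Bigl(\frac{X-X'}2\Bigr).
\]
\end{lem}

\begin{proof}
Let $S=X+X'$ and $W=\frac12(X-X')$. Define
\[
L_s=\{w:\tfrac s2+w\in K,\ \tfrac s2-w\in K\},\qquad\Psi(s)=\int_{L_s}\varphi.
\]
By Pr\'ekopa's theorem $\Psi$ is log-concave. Since $\E S=o$ and $L_o=L$, we have
\[
\log\int_L\varphi=\log\Psi(o)\geq\E\log\Psi(S).
\]
The conditional density $\rho_s$ of $W$ given $S=s$ is supported in $L_s$. By Jensen's inequality,
\[
\log\Psi(s)\geq\E\bigl[\log\varphi(W)-\log\rho_s(W)\mid S=s\bigr].
\]
The linear map $(X,X')\mapsto(S,W)$ preserves volume, so
\[
-\E\log\rho_S(W)=\Ent(S,W)-\Ent(S)=2\Ent(X)-\Ent(S).
\]
Averaging over $s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $A$ be as in the definition of $P(K,\lambda)$, and put
\[
\beta=\frac1{2\lambda+1},\qquad\varphi(w)=\bigl(2^dg(2w)\bigr)^\beta.
\]
Apply Lemma~\ref{lem:MP} with $X$ uniform on $K$. Then $\Ent(X)=0$ and $\Ent(X+X')\leq\log\vol(2K)=d\log2$. The last term is non-negative by Lemma~\ref{lem:cov}. Hence
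\begin{equation}\label{eq:mass}
\int_L\varphi\geq2^{-d}.
\end{equation}

The sets $a+\frac12\inter L$, $a\in A$, are pairwise disjoint. Define $F(a+\frac12w)=\varphi(w)$ for $a\in A$ and $w\in\inter L$, and let $F=0$ elsewhere. We claim that
\begin{equation}\label{eq:PL}
\sqrt{F(x)F(x')}\leq2^dg\Bigl(4\beta\cdot\frac{x-x'}2\Bigr)\qquad\text{for all }x,x'\in\R^d.
\end{equation}
We may assume that $x=a+\frac12w$ and $x'=a'+\frac12w'$, with $a,a'\in A$ and $w,w'\in\inter L$. Write $a-a'=\frac\lambda2p$ with $p\in K-K$, and let $\bar w=\frac12(w-w')$. Then $\bar w\in L$, so $2\bar w\in K-K$. Moreover,
\[
4\beta\cdot\frac{x-x'}2=\beta\lambda\,p+\beta\,(2\bar w)+\beta\lambda\,o
\]
is a convex combination of three points of $K-K$. By the concavity of $\gamma$, followed by Bernoulli's inequality,
\[
\gamma\Bigl(4\beta\cdot\frac{x-x'}2\Bigr)\geq\beta\lambda+\beta\gamma(2\bar w)=\frac{1+\beta\bigl(2\gamma(2\bar w)-1\bigr)}2\geq\frac{\bigl(2\gamma(2\bar w)\bigr)^\beta}2.
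\]
So the right-hand side of \eqref{eq:PL} is at least $\varphi(\bar w)$. Since $\varphi$ is even and log-concave, $\varphi(\bar w)\geq\sqrt{\varphi(w)\varphi(w')}$. This proves \eqref{eq:PL}.

Now apply the Pr\'ekopa--Leindler inequality to $F$, $G(y)=F(-y)$ and $H(z)=2^dg(4\beta z)$. It gives
\[
|A|\,2^{-d}\int_L\varphi=\int F\leq2^d(4\beta)^{-d},
\]
that is,
\begin{equation}\label{eq:final}
|A|\int_L\varphi\leq(2\lambda+1)^d.
\end{equation}
Together with \eqref{eq:mass}, this yields $|A|\leq(4\lambda+2)^d$.
\end{proof}

\begin{rem}
The preprint \cite{OAI26} announces that every log-concave random vector $X$ in $\R^d$ satisfies
\begin{equation}\label{eq:slicing}
\Ent(X)\geq d+\tfrac12\log\det\operatorname{Cov}(X).
\end{equation}
None of our theorems depends on this, but it lowers the base $10$ further. We use iterated averages, as Campos, van Hintum, Morris and Tiba \cite{CHMT} did in bounding $\vol L$.

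Let $X_j$ be the average of $2^j$ independent uniform points of $K$, and put $\delta_j=-\Ent(X_j)/d$, so that $\delta_0=0$. The difference of two independent copies of $X_j$ is an average of copies of $D$. By the concavity of $\log g$, the last term in Lemma~\ref{lem:MP} is therefore non-negative for $X=X_j$ as well. Hence \eqref{eq:mass} may be replaced by
\[
\int_L\varphi\geq2^{-d}e^{d(\delta_{j+1}-2\delta_j)}.
\]
Apply \eqref{eq:slicing} to $X_0$. Since $\operatorname{Cov}(X_2)=\frac14\operatorname{Cov}(X_0)$ and Gaussians maximize entropy for a given covariance, we get $\delta_2\geq\frac12\log(2e/\pi)$. As $\delta_2=2\delta_1+(\delta_2-2\delta_1)$, we have $\delta_{j+1}-2\delta_j\geq\delta_2/3$ for $j=0$ or $j=1$. Now \eqref{eq:final} gives
\[
P(K,\lambda)\leq(4\lambda+2)^d\Bigl(\frac{\pi}{2e}\Bigr)^{d/6}.
\]
Since $10(\pi/(2e))^{1/6}<9.127$, inequality \eqref{eq:slicing} implies $\kappa(K,o)=O(9.13^d)$.
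\end{rem}

\section{Bounding $\kappa$ from below for the simplex}\label{sec:below}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
By affine invariance we may work in the hyperplane $V=\{x\in\R^{d+1}:\sum_ix_i=0\}$ and take
\[
\Delta=\{x\in V:x_i\geq-1\text{ for all }i\}.
\]
The only integer point in the relative interior of $\Delta$ is $o$. Hence any family of distinct translates of $\Delta$ by integer vectors of $V$ satisfies the condition on centroids.

Two translates $a+\Delta$ and $a'+\Delta$ meet if and only if some $x\in V$ has $x_i\geq\max\{a_i,a_i'\}-1$ for all $i$. This is equivalent to
\begin{equation}\label{eq:meet}
\sum_i\max\{a_i,a_i'\}\leq d+1.
\end{equation}
Let $m=\lfloor(d+1)/2\rfloor$ and $1\leq k\leq m$. Let $A$ be the set of integer vectors with exactly $k$ positive coordinates, of sum $m$, and exactly $k$ negative coordinates, of sum $-m$. For $a,a'\in A$ the sum in \eqref{eq:meet} is at most $2m\leq d+1$. Therefore
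\[
\kappa(\Delta,o)\geq|A|=\binom{d+1}{2k}\binom{2k}{k}\binom{m-1}{k-1}^2.
\]
Fix $q\in(0,1)$ and take $k=\lfloor qd/2\rfloor$, for large $d$. By Stirling's formula,
\[
|A|=\left(\frac{2^{q/2}}{q^q(1-q)^{1-q}}\right)^{2d}d^{O(1)}.
\]
For $q=\sqrt2/(1+\sqrt2)$ the expression in brackets equals $1+\sqrt2$, and $(1+\sqrt2)^2=3+2\sqrt2$.
\end{proof}

\end{document}
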